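\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathsf d}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title[Martingale problems without ellipticity]{Martingale problems without ellipticity --- \\ a polynomial counterexample and a Lipschitz criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which regularity of a symbol determines the law of a Markov process when no ellipticity is assumed. We construct a symbol which is a polynomial of degree three in the state variable, has order arbitrarily close to one, and admits two solutions with the same starting point. On the other hand, we prove uniqueness whenever the jump measure is Lipschitz continuous for a cost of Hellinger--Kantorovich type. This cost lets the sizes of the jumps vary arbitrarily and their rates symmetrically. The criterion unites the classical $L^2$- and $L^1$-Lipschitz conditions. It covers every symbol $\int(\cos(uy)-1)\kappa(x,y)\Pi(dy)$ with an arbitrary L\'evy measure $\Pi$ and a bounded, possibly vanishing, density whose square root is Lipschitz in $x$. The proof rests on an exact formula for the evolution of a $\chi^2$-distance between mollified marginals.
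\end{abstract}
\maketitle

\section{Introduction}
The law of a Markov process is rarely known explicitly. What a model usually provides is a local rule: at the state $x$, the process should move like a L\'evy process with exponent $q(x,\cdot)$. Whether the symbol $q$ singles out one law is the uniqueness question for the associated martingale problem. For ordinary differential equations and for diffusions, the standard answer is a Lipschitz condition, which needs no non-degeneracy. For processes with jumps the answer is far less complete.

Most of the literature assumes some ellipticity, cf.\ \cite{stroock,bass,hoh,bsw} and, more recently, \cite{chenzhang,minecki,ckp}. Without it there are two Lipschitz theories. It\^o's $L^2$-theory \cite{ito} admits jumps of infinite variation, but the state may only affect their sizes and not their rates. Its intrinsic form asks for Lipschitz continuity of the jump measure in a quadratic transport distance \cite{kolokoltsov,gms}. The $L^1$-theory \cite{graham,sayah} admits state-dependent rates, but essentially only jumps of finite variation. Further results concern operators of low order \cite{cjk} or monotone coefficients on the line \cite{fuli}. As stressed in the introduction of \cite{gms}, little is known outside these classes. They do not even contain all symbols $\sum_{j=1}^n\lambda_j(x)^2\psi_j(u)$ with smooth $\lambda_j$ and real L\'evy exponents $\psi_j$.

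Kallsen and Kr\"uhner \cite{kk} asked whether smoothness of the symbol can replace such structural conditions. They found entire symbols without uniqueness, and they proved uniqueness for smooth elliptic symbols. In their examples each differentiation in $x$ costs a factor $|u|$, whereas their theorem requires the derivatives to grow no faster than the symbol. This leaves two questions. Does smoothness in the latter, uniform sense suffice without ellipticity? If not, what does?

Our first main result, Example \ref{ex:cubic}, answers the first question in the negative. Uniqueness can fail for a symbol of the form
$$q(x,u)=\sum_{|\alpha|\leq3}x^\alpha\psi_\alpha(u),\qquad |\psi_\alpha(u)|\leq C(1+|u|^\beta),$$
where $\beta>1$ is arbitrary. The jump sizes are fixed and only their rates depend on the state, polynomially. The state space is a product of lines and half-lines, on which symbols of degree one, i.e.\ affine ones, do determine the law \cite{dfs}.

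The second main result, Theorem \ref{t:main}, is a general Lipschitz criterion. We compare two jump measures by matching their jumps, and we charge both for changing the size of a jump and for changing the square root of its rate. Uniqueness holds if this cost is at most quadratic in the distance between the states and if the changes of rate are symmetric. There is no lower bound on the symbol and no restriction on its order. Neither smoothness in $u$ nor a density of the jump measure is needed, and the amount of regularity in $x$ does not depend on the dimension. The symmetry requirement cannot be dropped, cf.\ Example \ref{ex:smooth}.

The known routes to uniqueness in degenerate situations are
\begin{itemize}
\item couplings, or their analytic counterpart, the doubling of variables,
\item regular solutions of the backward equation, and
\item renormalisation of the forward equation, for marginals with a Lebesgue density \cite{dipernalions,lebrislions,trevisan}.
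\end{itemize}
We follow \cite{kk} in estimating a distance between univariate marginals, but we use the $\chi^2$-distance after mollification. Its time derivative can be written exactly in terms of differences of two L\'evy generators (Lemma \ref{l:identity}). Neither a coupling of the solutions nor any regularity of their marginals is required. This method is the third contribution of the paper. It borrows the commutator idea from DiPerna and Lions \cite{dipernalions}. The use of one solution as the reference measure for another is familiar from entropy estimates for non-degenerate diffusions \cite{brs}.

Some questions are not settled here. Theorem \ref{t:main} does not contain the elliptic result \cite[Theorem 4.4]{kk}, which allows asymmetric changes of rate. We do not know whether a symbol as in Example \ref{ex:cubic} can have degree two, or can live on the whole space. Uniqueness for polynomial diffusions on general state spaces \cite{fl} also remains open.

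Section \ref{s:symbol} recalls martingale problems and introduces the cost. Section \ref{s:examples} contains the counterexamples. The uniqueness results are stated in Section \ref{s:unique} and proved in Section \ref{s:proofs}. Three elementary estimates are collected in the appendix.

\subsection{Notation}
We write $uy$ for the scalar product and $|\cdot|$ for the Euclidean norm of vectors and matrices. The gradient and the Hessian of $f$ are $\nabla f$ and $D^2f$. For $y\in\R^d$ we set
$$\Delta_yf(\xi):=f(\xi+y)-f(\xi),\qquad T_yf:=\Delta_yf-y\nabla f,$$
and we abbreviate $e(t):=e^{it}-1-it$ for $t\in\R$. The predictable quadratic variation of a martingale $M$ is $\langle M\rangle$. Results of \cite{kk} are quoted with the numbering of the first arXiv version.

\section{Symbols and matchings of jump measures}\label{s:symbol}

\begin{defn}
Let $E\subset\R^d$ be closed. A \emph{symbol on $E$} is a measurable function $q:E\times\R^d\to\mathbb C$ such that each $q(x,\cdot)$ is a L\'evy exponent. An adapted c\`adl\`ag process $X$ with values in $E$ \emph{solves the $q$-martingale problem} if
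$$e^{iuX(t)}-\int_0^tq(X(s),u)e^{iuX(s)}ds$$
is a local martingale for every $u\in\R^d$. \emph{Uniqueness} holds if any two solutions with the same initial law have the same law.
\end{defn}

For $x\in E$, let $L_x$ be the generator of the L\'evy process with exponent $q(x,\cdot)$, acting on $C_b^2(\R^d)$. We put $\Gamma_xf:=L_x(f^2)-2fL_xf$ and $\A f(x):=L_xf(x)$. Note that $L_x$ commutes with translations.

Our positive results concern symbols written as
\begin{equation}\label{e:form}
q(x,u)=iub(x)-\frac12|\sigma(x)^\top u|^2+\int e(uy)F(x,dy)+\int(e^{iuy}-1)G(x,dy).
\end{equation}
Here $b:E\to\R^d$ and $\sigma:E\to\R^{d\times n}$ are measurable, $F$ and $G$ are kernels from $E$ to $\R^d\setminus\{0\}$, and
\begin{equation}\label{e:bounded}
\sup_{x\in E}\Big(|b(x)|+|\sigma(x)|+\int|y|^2F(x,dy)+\int(|y|\wedge1)G(x,dy)\Big)<\infty.
\end{equation}
Every symbol with bounded characteristics has such representations, and we are free to choose among them. We have
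\begin{align}
L_xf&=b(x)\nabla f+\tfrac12\operatorname{Tr}\big(\sigma\sigma^\top(x)D^2f\big)+\int T_yf\,F(x,dy)+\int\Delta_yf\,G(x,dy),\notag\\
\Gamma_xf&=|\sigma(x)^\top\nabla f|^2+\int(\Delta_yf)^2(F+G)(x,dy).\label{e:gamma}
\end{align}

\begin{rem}\label{r:facts}
Assume \eqref{e:form} and \eqref{e:bounded}. Then $|q(x,u)|\leq C(1+|u|^2)$. By Fourier inversion, every solution $X$ satisfies
\begin{equation}\label{e:forward}
\E f(X(t))=\E f(X(0))+\int_0^t\E\,\A f(X(s))\,ds
\end{equation}
for all Schwartz functions $f$. Moreover, uniqueness holds as soon as any two solutions with the same initial law have the same univariate marginals, cf.\ \cite[Theorem 4.4.2 and Corollary 4.4.3]{ek}.
\end{rem}

We now define the quantity in which the jump measure will be Lipschitz.

\begin{defn}\label{d:matching}
Let $F,F'$ be measures on $\R^d\setminus\{0\}$ with finite second moments. A \emph{matching} of $F$ and $F'$ is a measure $\pi$ on $(\R_+\times\R^d)^2$, with coordinates $(\lambda,\gamma,\lambda',\gamma')$, such that
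$$F(A)=\int\lambda^21_A(\gamma)\,d\pi,\qquad F'(A)=\int\lambda'^21_A(\gamma')\,d\pi$$
for all Borel sets $A\subset\R^d\setminus\{0\}$. Its \emph{cost} is
$$\cost(\pi):=\int\Big(\lambda\lambda'|\gamma-\gamma'|^2+(\lambda-\lambda')^2(|\gamma|^2+|\gamma'|^2)\Big)d\pi.$$
The matching is \emph{balanced} if its restriction to $\{\lambda\neq\lambda'\}$ is invariant under the reflection $(\gamma,\gamma')\mapsto(-\gamma,-\gamma')$. We set
$$\dd(F,F'):=\inf\big\{\cost(\pi)^{1/2}:\pi\text{ is a balanced matching of }F\text{ and }F'\big\}.$$
\end{defn}

Thus a jump of size $\gamma$ at rate $\lambda^2$ is paired with a jump of size $\gamma'$ at rate $\lambda'^2$. The cost is a variant of the Hellinger--Kantorovich cost of \cite{lms}, applied to the measures $|y|^2F(dy)$, with jump sizes compared on a relative scale. No property of that distance will be used.

\begin{rem}\label{r:matching}
\begin{enumerate}
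\item Matchings with $\lambda=\lambda'=1$ are balanced. Hence $\dd$ is dominated by the quadratic transport distance between L\'evy measures used in \cite{gms}. No symmetry is involved here.
\item If $F$ and $F'$ are symmetric, any matching can be averaged with its reflection at no extra cost. Suppose in addition that $F=\kappa\Pi$ and $F'=\kappa'\Pi$. Taking $\gamma=\gamma'$ gives
$$\dd(F,F')^2\leq2\int\big(\sqrt{\kappa(y)}-\sqrt{\kappa'(y)}\big)^2|y|^2\,\Pi(dy).$$
\item In \cite[Example 3.1]{kk}, where uniqueness fails, the jumps are $\gamma=\pm x$ and $\lambda=1/(\sqrt2|x|)$. The product $\lambda|\gamma|$ is constant. Consequently the two terms in the cost cannot be replaced by the single term $|\lambda\gamma-\lambda'\gamma'|^2$, which the diffusion approximation might suggest.
\end{enumerate}
\end{rem}

\section{Counterexamples}\label{s:examples}
The first example rests on the following observation. If a coordinate makes compensated jumps of size $\pm r$, its position modulo $r$ does not feel the jumps but only their compensator. The compensator can be a very steep function of another coordinate. So a tiny displacement of the second coordinate becomes a much larger displacement of the first, modulo $r$. We iterate this along a sequence of times decreasing to zero, in the spirit of Tsirelson's equation \cite{tsirelson}. Each step must be switched on and off with great precision. Polynomial rates cannot do this by themselves, so the switches are generated by the process.

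\begin{ex}\label{ex:cubic}
Let $\beta\in(1,2)$. There are $m\in\mathbb N$ and a symbol on $E=\R\times\R_+^{2m}\times\R^m$ of the form
$$q(x,u)=\sum_{|\alpha|\leq3}x^\alpha\psi_\alpha(u)$$
with the following properties. The functions $\psi_\alpha$ are entire and satisfy $|\psi_\alpha(u)|\leq C(1+|u|^\beta)$ for real $u$. The jumps are bounded by one. The $q$-martingale problem has two solutions which start in $0$ and have different univariate marginals.
\end{ex}

\begin{proof}
\emph{Step 1: the symbol.}
Choose $\theta>1$ and $\varepsilon>0$ with $\theta+4\varepsilon<\beta$, and then $m\geq3$ with $\min\{\varepsilon,2-\beta\}\theta^m\geq70$. Put
$$r_j:=2^{-\lceil\theta^j\rceil},\qquad\rho_j:=r_j^\varepsilon,\qquad\tau_j:=2^{-j^2},\qquad t_j:=2^j\tau_j,$$
and $I_j:=[t_{j+1},t_j]=[2^{-j}\tau_j,2^j\tau_j]$. By the choice of $m$,
\begin{equation}\label{e:separation}
\rho_{j+m}\leq(2r_j)^{70},\qquad r_{j+m}^{2-\beta}\leq(2r_j)^{70}.
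\end{equation}
We write $A_j\preceq B_j$ if $A_j\leq2^{Cj^2}B_j$ for some $C$ depending only on $\beta,\theta,\varepsilon,m$. Such factors are negligible compared with any power of $r_j$. Only \emph{levels} $j\geq j_0$ are used, where $j_0$ is large and will be fixed in Step 5.

States are written as $x=(s,v,w,z)\in\R\times\R_+^m\times\R_+^m\times\R^m$. The coordinates of $v,w,z$ are indexed modulo $m$, so that all levels $k\equiv j$ act on the same coordinates $v_j,w_j,z_j$. The variable $s$ moves at unit speed. Level $j$ contributes the following jumps.
\begin{center}
\begin{tabular}{cclll}
type & coordinate & size & rate & compensated\\ \hline
(a) & $v_j$ & $\rho_j^2$ & $j/\tau_j$ & no\\
(b) & $v_j$ & $\rho_j$ & $s^2v_j/(\tau_j^3\rho_j)$ & yes\\
(c) & $w_j$ & $\rho_j^4$ & $jv_j/(\tau_j\rho_j^2)$ & no\\
(d) & $w_j$ & $\rho_j^2$ & $w_j/(\tau_j^2\rho_j^2)$ & yes\\
(e) & $z_j$ & $\pm r_j$ & $\Lambda_jw_j(1\pm z_{j+1})^2$ & yes
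\end{tabular}
\end{center}
To define $\Lambda_j$, let $K_j:=\{k:j_0\leq k\leq j,\ k\equiv j\}$ and
$$D_j:=\sum_{k\in K_j}\tau_k^{-3},\qquad R_j:=\sum_{k\in K_j}\tau_k^{-2},\qquad a_j:=\frac{\rho_j^4}{R_j},\qquad S_j:=\frac{r_j}{4a_jr_{j+1}}.$$
We require $\sum_{k\in K_j}\Lambda_kr_k=S_j$ for all $j\geq j_0$. Since $\log_2S_j=(\theta-1+4\varepsilon)\theta^j+O(j^2)$, we have for large $j_0$
\begin{equation}\label{e:lambda}
0<\Lambda_j\leq2^{-j}r_j^{-\beta},\qquad S_j\leq r_j^{-1}.
\end{equation}
With $u=(u^s,u^v,u^w,u^z)$, the symbol is
\begin{align*}
q(x,u)=iu^s+\sum_{j\geq j_0}\Big[&\frac j{\tau_j}\big(e^{i\rho_j^2u_j^v}-1\big)+\frac{s^2v_j}{\tau_j^3\rho_j}e(\rho_ju_j^v)+\frac{jv_j}{\tau_j\rho_j^2}\big(e^{i\rho_j^4u_j^w}-1\big)\\
&+\frac{w_j}{\tau_j^2\rho_j^2}e(\rho_j^2u_j^w)+\Lambda_jw_j\sum_\pm(1\pm z_{j+1})^2e(\pm r_ju_j^z)\Big].
\end{align*}
It has the asserted form by \eqref{e:lambda} and $|e(t)|\leq2|t|^\beta$.

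\emph{Step 2: approximating processes.}
For $J\geq j_0$, let $X^J=(s,v,w,z)$ be the piecewise deterministic process which uses only the levels $j_0,\dots,J$. All coordinates start in $0$, except that
$$z_{J+1}(0)=r_{J+1}U.$$
Here either $U=0$, or $U$ is uniformly distributed on $[0,1]$. The part $(s,v,w)$ is autonomous. We construct it first, independently of $U$.

The coordinates of $v$ and $w$ are non-negative submartingales with $\E v_i(t)\leq ct$ and $\E w_i(t)\leq c^2t^2$, where $c:=\sum_{j\geq j_0}j\rho_j^2/\tau_j$. The process $z$ is a local martingale, and by \eqref{e:lambda}
\begin{equation}\label{e:bracket}
d\langle z_i\rangle\leq\tfrac12w_i(1+z_{i+1}^2)\,dt.
\end{equation}
Hence there is no explosion, and $\sup_{t\leq T}|X^J(t)|$ is bounded in probability for each $T$, uniformly in $J$. The same bounds show that the event
$$\Omega_0:=\big\{\max\nolimits_iw_i\leq1\text{ and }|z|\leq1\text{ on }[0,t_{j_0}]\big\}$$
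has probability tending to one as $j_0\to\infty$, uniformly in $J$.

\emph{Step 3: the switches.}
Let $j_0\leq j\leq J$. We claim that there is an integer-valued random variable $n_j\in[1,2^j]$, determined by $(s,v,w)$, such that
\begin{equation}\label{e:switch}
w_j\leq r_j^{19}\ \text{ on }[0,t_{j+1}]\cup[t_j,t_{j-1}],\qquad\Big|\int_{I_j}w_j\,dt-n_ja_j\Big|\leq r_j^{19}
\end{equation}
outside an event of probability $p_j$. Here $(p_j)$ is summable and independent of $j_0$ and $J$.

Let $\zeta$ be the time of the first jump which is either of type (a) or (c) on a level in $K_j\setminus\{j\}$, or of type (b) or (d) on a level in $K_j$. Let $N^v$ and $N^w$ count the jumps of types (a) and (c) on level $j$. For $t<\zeta$,
\begin{align*}
v_j(t)&=\rho_j^2N^v(t)+Y^v(t)-D_j\int_0^ts^2v_j(s)\,ds,\\
w_j(t)&=\rho_j^4N^w(t)+Y^w(t)-R_j\int_0^tw_j(s)\,ds.
\end{align*}
Here $Y^v$ collects the jumps (a) and the compensated jumps (b) of the levels $k>j$, $k\equiv j$. Likewise, $Y^w$ collects those of types (c) and (d).

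We have $v_j(t)1_{\{t<\zeta\}}\leq(\rho_j^2N^v+Y^v)(t\wedge\zeta)$, and similarly for $w_j$. Taking expectations gives, for $t\leq1$,
$$\E\big(v_j(t)1_{\{t<\zeta\}}\big)\preceq\rho_j^2,\qquad\E\big(w_j(t)1_{\{t<\zeta\}}\big)\preceq\rho_j^4.$$
We now integrate the rates of the jumps which define $\zeta$. Those of type (a) contribute at most
\begin{equation}\label{e:coarse}
2jt_{j-1}/\tau_{j-3}=j2^{8-3j}
\end{equation}
to $P(\zeta\leq t_{j-1})$. The others contribute $\preceq\rho_j+\rho_j^2/\rho_{j-m}^2+\rho_j^2$. Both bounds are summable. Moreover, Doob's inequality yields
$$\E\sup_{t\leq\zeta\wedge1}\big(|Y^v(t)|+|Y^w(t)|\big)\preceq\rho_{j+m}^{1/2}.$$
Let $\zeta'$ be the minimum of $\zeta$ and the first time at which $|Y^v|+|Y^w|>r_j^{20}$. By \eqref{e:separation} and Markov's inequality, $P(\zeta'\leq t_{j-1})$ is summable as well. For $t<\zeta'$, Lemma \ref{l:app}(3) gives
\begin{equation}\label{e:voc}
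\big|v_j(t)-\rho_j^2V(t)\big|\leq2r_j^{20},\qquad\Big|w_j(t)-\rho_j^4\int_0^te^{-R_j(t-s)}dN^w(s)\Big|\leq2r_j^{20},
\end{equation}
where $V(t):=\int_0^te^{-D_j(t^3-s^3)/3}dN^v(s)$.

Before $\zeta'$, the intensity of $N^w$ therefore differs from $jV/\tau_j$ by at most $jr_j/\tau_j$. The process $N^v$ is Poisson with rate $j/\tau_j$. Since $t^3-s^3\geq t^2(t-s)$, we get
$$\E V(t)\leq j\min\{t/\tau_j,\ 3\tau_j^2/t^2\}.$$
Consider the jumps of $N^w$ before $\zeta'\wedge1$. Up to the summable error $jr_j/\tau_j$, their expected number is at most $j^24^{-j}$ in $[0,t_{j+1}]$, at most $6j^22^{-j}$ in $[t_j/2,1]$, and at most $4j^2$ in total.

Conversely, $N^v(\tau_j)\geq1$ with probability $1-e^{-j}$. In this case $V\geq e^{-6}$ on $[\tau_j,2\tau_j]$, because $D_j\leq2\tau_j^{-3}$. If also $\zeta'>t_{j-1}$, the integrated intensity of $N^w$ up to time $2\tau_j$ is at least $e^{-7}j$. By Lemma \ref{l:app}(2), the probability that this happens and $N^w(2\tau_j)=0$ is at most $\exp(-e^{-7}j)$.

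Outside an event of summable probability we thus have the following: $\zeta'>t_{j-1}$, the number $n_j:=N^w(t_{j-1})$ lies in $[1,2^j]$, and all of these jumps occur in $(t_{j+1},t_j/2)$. On the exceptional event we set $n_j:=1$. Since $2^je^{-R_jt_j/2}\leq r_j^{20}$, the claim \eqref{e:switch} follows from \eqref{e:voc}.

Finally, only levels $k\leq J+1-m$ act on the coordinates with index $J+1$. By \eqref{e:coarse}, we have $v_{J+1}=w_{J+1}=0$ on $[0,t_J]$ outside an event of probability at most $p_{J+1}$. Then $z_{J+1}$ is constant on this interval.

\emph{Step 4: propagation of the phase.}
We work on the intersection of $\Omega_0$ with the events of Step 3. For $j_0\leq j\leq J$, consider the following three local martingales:
\begin{itemize}
\item $z_j-z_j(0)$ on $[0,t_{j+1}]$,
\item $z_{j+1}-z_{j+1}(t_{j+1})$ on $I_j$,
\item the compensated jumps (e) of the levels $k>j$, $k\equiv j$, on $I_j$.
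\end{itemize}
Each has predictable quadratic variation at most $r_j^{19}$. For the first two this follows from \eqref{e:bracket} and \eqref{e:switch}, applied on the levels $j$ and $j+1$. For the third it follows from \eqref{e:lambda} and \eqref{e:separation}. By Lemma \ref{l:app}(1), all three are bounded by $r_j^9$ outside an event of probability $3r_j$. We also have $|z_j(0)|\leq r_{j+m}\leq r_j^9$.

The jumps (e) of the levels in $K_j$ are integer multiples of $r_j$. Their compensators add up to the drift $-4S_jw_jz_{j+1}$. Hence
$$z_j(t_j)\in r_j\Z-4S_j\int_{I_j}w_jz_{j+1}\,dt+O(r_j^9).$$
By \eqref{e:switch}, the integral equals $n_ja_jz_{j+1}(t_{j+1})+O(r_j^9)$. Recall that $4S_ja_j=r_j/r_{j+1}$ and $S_j\leq r_j^{-1}$. The phases $\phi_j:=z_j(t_j)/r_j$ therefore satisfy
$$\phi_j+n_j\phi_{j+1}\in\Z+O(r_j^7),\qquad\phi_{J+1}=U,$$
with absolute implied constants. The $n_j$ are integers and $n_{j_0}\cdots n_{j-1}\leq2^{j^2}$. Iteration gives
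$$\phi_{j_0}\in\pm NU+\Z+O\Big(\sum_{j\geq j_0}2^{j^2}r_j^7\Big),\qquad N:=n_{j_0}\cdots n_J\geq1.$$
All the exceptional events together have small probability for large $j_0$. Consequently
\begin{equation}\label{e:phase}
\E\cos(2\pi\phi_{j_0})-\E\cos(2\pi NU)\to0\quad\text{as }j_0\to\infty,
\end{equation}
uniformly in $J$. The second expectation equals $1$ if $U=0$. It equals $0$ if $U$ is uniform, because $N$ is independent of $U$.

\emph{Step 5: passage to the limit.}
Fix $j_0$ such that the difference in \eqref{e:phase} has modulus at most $1/4$ for all $J$ and both choices of $U$. For $f\in C_c^\infty$, the generator of $X^J$ applied to $f$ converges to $\A f$ uniformly on $E$. By Step 2 and \cite[Lemma 4.5.1 and Remark 4.5.2]{ek}, for each choice of $U$ a subsequence of $(X^J)$ converges weakly to a solution of the martingale problem for $(\A,C_c^\infty)$.

Both limits start in $0$ and have jumps bounded by one. By localisation they solve the $q$-martingale problem. They have no fixed times of discontinuity \cite[Theorem 4.3.12]{ek}, so the marginals converge too. The expectation of $\cos(2\pi z_{j_0}(t_{j_0})/r_{j_0})$ is at least $3/4$ for the first limit and at most $1/4$ for the second.
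\end{proof}

If the switches are prescribed as smooth functions of time, the half-lines are no longer needed. The resulting symbol is not analytic, but it shows why matchings have to be balanced.

\begin{ex}\label{ex:smooth}
There is a symbol on $\R^{1+m}$ of the form \eqref{e:form}, \eqref{e:bounded}, with constant $b$, $\sigma=0$ and $G=0$, such that uniqueness fails although any two measures $F(x,\cdot)$, $F(x',\cdot)$ have a matching of cost at most $C|x-x'|^2$.
\end{ex}

\begin{proof}
Choose $\chi_j\geq0$ smooth and supported in the interior of $I_j$, with $\int\chi_j^2=1$ and $|\chi_j|+|\chi_j'|\preceq1$. Let $\chi\in C_c^\infty(\R^m)$ be non-negative and equal to one on the unit ball. We keep only the variables $(s,z)$ and the jumps of type (e). In their rates we replace $w_j$ by
$$\chi(z)^2\,w_j(s),\qquad w_j(s):=\sum_{k\geq j_0,\ k\equiv j}a_k\chi_k(s)^2.$$
For $X^J$ the sum is restricted to $k\leq J$. Then \eqref{e:switch} holds with $n_j=1$, and Steps 4 and 5 above apply without change.

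The finitely many functions $\sqrt{w_j(s)}\,\chi(z)\,|1\pm z_{j+1}|$ are Lipschitz, and $\sum_j\Lambda_jr_j^2<\infty$. Hence matching each jump with itself has the asserted cost.
\end{proof}

\section{A Lipschitz criterion for uniqueness}\label{s:unique}
We turn to the positive result. It requires no lower bound on the symbol.

\begin{thm}[Uniqueness]\label{t:main}
Let $q$ be a symbol on a closed set $E\subset\R^d$ which satisfies \eqref{e:form} and \eqref{e:bounded}. Suppose that there is $K<\infty$ such that, for all $x,x'\in E$,
\begin{equation}\label{e:lip1}
|b(x)-b(x')|+|\sigma(x)-\sigma(x')|+\dd\big(F(x,\cdot),F(x',\cdot)\big)\leq K|x-x'|
\end{equation}
and
\begin{equation}\label{e:lip2}
\Big|\int\varphi(y)G(x,dy)-\int\varphi(y)G(x',dy)\Big|\leq K\big(\|\varphi\|_\infty+|x-x'|\,\|\nabla\varphi\|_\infty\big)
\end{equation}
for all $\varphi\in C_b^1(\R^d)$ with $\varphi(0)=0$. Then uniqueness holds for the $q$-martingale problem. If $E=\R^d$ and $G=0$, a solution exists for every initial law, and it is a Feller process.
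\end{thm}
\begin{proof}
See Section \ref{s:proofmain}.
\end{proof}

Condition \eqref{e:lip2} holds for every kernel of bounded total mass, with no continuity at all. It also holds under the $L^1$-Lipschitz conditions of \cite{graham}, and it is stable under sums. By Remark \ref{r:matching}(1), condition \eqref{e:lip1} contains It\^o's condition and its transport version. What is new is that jumps of infinite variation may have state-dependent rates.

\begin{cor}[Real symbols]\label{c:real}
Let $\Pi$ be any L\'evy measure and $\kappa:\R^d\times\R^d\to\R_+$ a bounded measurable function such that
$$\int_{|y|\leq1}\Big(\sqrt{\kappa(x,y)}-\sqrt{\kappa(x',y)}\Big)^2|y|^2\,\Pi(dy)\leq C|x-x'|^2,\qquad x,x'\in\R^d.$$
Let $b$ and $\sigma$ be bounded and Lipschitz. Then uniqueness holds for the symbol
$$q(x,u)=iub(x)-\frac12|\sigma(x)^\top u|^2+\int\big(\cos(uy)-1\big)\kappa(x,y)\,\Pi(dy).$$
\end{cor}
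\begin{proof}
Let $F(x,\cdot)$ and $G(x,\cdot)$ be the symmetrisations of $\kappa(x,y)\Pi(dy)$ on $\{|y|\leq1\}$ and $\{|y|>1\}$, respectively. The kernel $G$ has bounded mass. For $F$, take the image of $\Pi|_{\{|y|\leq1\}}$ under
$$y\mapsto\big(\sqrt{\kappa(x,y)},y,\sqrt{\kappa(x',y)},y\big)$$
and average it with its reflection. This is a balanced matching of cost at most $2C|x-x'|^2$.
\end{proof}

The hypothesis holds in particular if $\kappa$ has bounded second derivatives in $x$, since the square root of such a non-negative function is Lipschitz.

\begin{ex}
Uniqueness holds for $q(x,u)=\sum_{j=1}^n\lambda_j(x)^2\psi_j(u)$ with arbitrary real L\'evy exponents $\psi_j$ and bounded Lipschitz functions $\lambda_j$. Indeed, the matchings for the individual summands can be added. One may take, for instance,
$$\psi_j(u)=\sum_{k\geq0}2^{\alpha_jk}\big(\cos(2^{-k}u_j)-1\big),\qquad1<\alpha_j<2.$$
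These jumps have infinite variation. A pure transport has to move mass between distinct atoms, so that its cost is in general of order $|x-x'|$ rather than $|x-x'|^2$. Hence neither of the classical Lipschitz conditions is satisfied.
\end{ex}

Sizes and rates may also vary at the same time. In terms of stochastic equations this reads as follows.

\begin{cor}[Equations with state-dependent rates]
Let $(Z,\Pi)$ be a $\sigma$-finite measure space, and $\widetilde N$ a compensated Poisson random measure on $\R_+\times Z\times\R_+$ with intensity $dt\,\Pi(dz)\,dv$. Consider
$$dX(t)=b(X(t))dt+\sigma(X(t))dB(t)+\int\gamma(X(t-),z)1_{\{v\leq\lambda(X(t-),z)^2\}}\widetilde N(dt,dz,dv),$$
where $B$ is a Brownian motion and $\lambda\geq0$. Assume that
\begin{enumerate}
\item $b$ and $\sigma$ are bounded and Lipschitz, and $\int\lambda(x,z)^2|\gamma(x,z)|^2\Pi(dz)$ is bounded,
\item with $(\lambda,\gamma)$ evaluated at $(x,z)$ and $(\lambda',\gamma')$ at $(x',z)$,
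$$\int\Big(\lambda\lambda'|\gamma-\gamma'|^2+(\lambda-\lambda')^2(|\gamma|^2+|\gamma'|^2)\Big)\Pi(dz)\leq C|x-x'|^2,$$
\item $\lambda(x,z)$ does not depend on $x$ for $z$ outside a measurable set $Z_1$, and $Z_1$ carries a measure-preserving involution which fixes $\lambda(x,\cdot)$ and reverses the sign of $\gamma(x,\cdot)$ for every $x$.
\end{enumerate}
Then weak solutions are unique in law.
\end{cor}
\begin{proof}
By It\^o's formula, every weak solution solves the martingale problem for the corresponding symbol. The image of $\Pi$ under $z\mapsto(\lambda,\gamma,\lambda',\gamma')$ is a balanced matching, so Theorem \ref{t:main} applies.
\end{proof}

The Lipschitz constant need not be bounded. It is enough that it is integrable along the solutions, as in the theory of diffusions with Sobolev coefficients \cite{cj}.

\begin{thm}[Unbounded Lipschitz constants]\label{t:sobolev}
Let $q$ be a symbol on $E$ which satisfies \eqref{e:form} and \eqref{e:bounded}. Let $g:E\to[0,\infty]$ be measurable and $p\in(2,\infty)$. Suppose that \eqref{e:lip1} and \eqref{e:lip2} hold with $K=g(x)+g(x')$ whenever this number is finite. If $X^1,X^2$ are solutions with the same initial law and
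$$\E\int_0^Tg(X^i(t))^p\,dt<\infty,\qquad i=1,2,$$
then $X^1(t)$ and $X^2(t)$ have the same law for all $t\leq T$.
\end{thm}
\begin{proof}
See Section \ref{s:proofmain}.
\end{proof}

\section{Proofs}\label{s:proofs}
We mollify the marginals of two solutions at scale $\ell$ and differentiate their $\chi^2$-distance in time. The derivative consists of a non-positive term, given by $\Gamma_x$, and an error, given by the differences $L_x-L_{x'}$. The first subsection shows that the non-positive term absorbs the error up to a remainder which is bounded uniformly in $\ell$. In the second we show that this remainder vanishes as $\ell\to0$.

\subsection{Comparison of two L\'evy generators}

\begin{lem}\label{l:twopoint}
Let $x,x'\in E$ and $K<\infty$ be such that \eqref{e:lip1} and \eqref{e:lip2} hold for this pair. Let $\ell>0$ and $C_0\geq1$. Suppose that $f\in C^2(\R^d)$ and an integrable function $W\in C^1(\R^d)$, $W>0$, satisfy
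$$|f|\leq1,\qquad|\nabla f|\leq C_0/\ell,\qquad|D^2f|\leq C_0/\ell^2,\qquad|\nabla W|\leq C_0W/\ell.$$
Put
$$\varrho:=(1+K)\Big(1+\frac{|x-x'|}\ell\Big),\qquad A:=\int W\,d\xi,\qquad B:=\int W(\Gamma_xf+\Gamma_{x'}f)\,d\xi.$$
Then
$$\Big|\int W(L_x-L_{x'})f\,d\xi\Big|\leq C\big(\varrho^2A+\varrho\sqrt{AB}\big),$$
where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
\emph{Step 1: drift and $G$.}
We have $|(b(x)-b(x'))\nabla f|\leq C_0\varrho$. Condition \eqref{e:lip2}, applied to $\varphi(y)=\Delta_yf(\xi)$, bounds the difference of the $G$-terms by $K(2+C_0|x-x'|/\ell)$. Both contribute at most $C\varrho A$.

\emph{Step 2: diffusion.}
Let $\sigma_k,\sigma_k'$ be the columns of $\sigma(x),\sigma(x')$. Since $D^2f$ is symmetric,
$$\operatorname{Tr}\big((\sigma\sigma^\top(x)-\sigma\sigma^\top(x'))D^2f\big)=\sum_k(\sigma_k-\sigma_k')\nabla\big((\sigma_k+\sigma_k')\nabla f\big).$$
We multiply by $W$ and integrate by parts. The result is bounded in modulus by
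$$\frac{C_0}\ell|\sigma(x)-\sigma(x')|\int W\big|(\sigma(x)+\sigma(x'))^\top\nabla f\big|\,d\xi\leq C_0\varrho\sqrt{2AB},$$
by the Cauchy--Schwarz inequality and \eqref{e:gamma}.

\emph{Step 3: change of sizes.}
Choose a balanced matching $\pi$ of $F(x,\cdot)$ and $F(x',\cdot)$ with
$$\cost(\pi)\leq K^2|x-x'|^2+\ell^2\leq\ell^2\varrho^2.$$
The difference of the $F$-terms is the $\pi$-integral of
\begin{equation}\label{e:split}
(\lambda\wedge\lambda')^2(T_\gamma f-T_{\gamma'}f)+(\lambda^2-\lambda'^2)^+T_\gamma f-(\lambda'^2-\lambda^2)^+T_{\gamma'}f.
\end{equation}
Each summand is integrable, being bounded by $\|D^2f\|_\infty(\lambda^2|\gamma|^2+\lambda'^2|\gamma'|^2)$. By \eqref{e:gamma},
\begin{equation}\label{e:diss}
\iint W\Big(\lambda^2(\Delta_\gamma f)^2+\lambda'^2(\Delta_{\gamma'}f)^2\Big)d\xi\,d\pi\leq B.
\end{equation}
Taylor's formula at $\xi+\gamma'$ gives
$$\big|T_\gamma f-T_{\gamma'}f-(\gamma-\gamma')\nabla\Delta_{\gamma'}f\big|\leq\frac{C_0}{2\ell^2}|\gamma-\gamma'|^2.$$
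Integrating by parts, we obtain
$$\Big|\int W(T_\gamma f-T_{\gamma'}f)\,d\xi\Big|\leq\frac{C_0}\ell|\gamma-\gamma'|\int W|\Delta_{\gamma'}f|\,d\xi+\frac{C_0}{2\ell^2}|\gamma-\gamma'|^2A.$$
Note that $(\lambda\wedge\lambda')^2$ is bounded by both $\lambda'\sqrt{\lambda\lambda'}$ and $\lambda\lambda'$. By the Cauchy--Schwarz inequality and \eqref{e:diss}, the first summand in \eqref{e:split} contributes at most $C_0\varrho\sqrt{AB}+C_0\varrho^2A$.

\emph{Step 4: change of rates.}
We claim that, for all $\gamma\in\R^d$,
\begin{equation}\label{e:second}
\Big|\int W(\Delta_\gamma f+\Delta_{-\gamma}f)\,d\xi\Big|\leq e^{C_0}\frac{|\gamma|}\ell\int W\big(|\Delta_\gamma f|+|\Delta_{-\gamma}f|\big)\,d\xi.
\end{equation}
This is trivial for $|\gamma|\geq\ell$. For $|\gamma|<\ell$ we use $\Delta_{-\gamma}f(\xi)=-\Delta_\gamma f(\xi-\gamma)$, which turns the integral on the left into
$$\int\big(W(\xi)-W(\xi+\gamma)\big)\Delta_\gamma f(\xi)\,d\xi.$$
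Since $|\nabla\log W|\leq C_0/\ell$, we have $|W(\xi+\gamma)-W(\xi)|\leq e^{C_0}|\gamma|W(\xi)/\ell$. This proves \eqref{e:second}.

Because $\pi$ is balanced, $T_\gamma f$ in the second summand of \eqref{e:split} may be replaced by
$$\tfrac12(T_\gamma f+T_{-\gamma}f)=\tfrac12(\Delta_\gamma f+\Delta_{-\gamma}f).$$
We apply \eqref{e:second}, use the reflection invariance once more, and note that $(\lambda^2-\lambda'^2)^+\leq2\lambda|\lambda-\lambda'|$. The second summand thus contributes at most
$$\frac{2e^{C_0}}\ell\iint W\,|\lambda-\lambda'|\,|\gamma|\cdot\lambda|\Delta_\gamma f|\,d\xi\,d\pi\leq\frac{2e^{C_0}}\ell\sqrt{A\cost(\pi)}\,\sqrt B\leq2e^{C_0}\varrho\sqrt{AB}.$$
The third summand is treated in the same way.
\end{proof}

\subsection{Proof of the uniqueness theorems}\label{s:proofmain}
Let $X^1,X^2$ be two solutions, with marginals $\mu_t^1,\mu_t^2$. Set
$$\mu_t:=\tfrac12(\mu_t^1+\mu_t^2),\qquad\tilde\mu_t:=\tfrac12(\mu_t^1-\mu_t^2),\qquad H_t:=\frac{d\tilde\mu_t}{d\mu_t}\in[-1,1].$$
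The marginals agree at time $t$ if and only if $Q_0(t):=\int H_t^2\,d\mu_t$ vanishes.

For $\ell>0$, let $k$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|\xi|^2/\ell^2})$, and let $k_x(\xi):=k(\xi-x)$. This is a Schwartz function with $|\nabla k|\leq k/\ell$ and $|D^2k|\leq Ck/\ell^2$. Define
$$\nu_t:=\mu_t*k,\qquad\tilde\nu_t:=\tilde\mu_t*k,\qquad h_t:=\frac{\tilde\nu_t}{\nu_t},\qquad Q_\ell(t):=\int h_t^2\,\nu_t\,d\xi,$$
and
$$W_{t,x,x'}:=\frac{k_xk_{x'}}{\nu_t}.$$
We drop the index $t$ when it is fixed.

The derivatives of order $i\leq2$ of $\nu$ and $\tilde\nu$ are bounded by $C\ell^{-i}\nu$. Moreover, $\nu(\xi)\geq c\,e^{-|\xi|/\ell}$ for some $c>0$, so that each $W_{x,x'}$ is integrable. Consequently $f=h$ and $W=W_{x,x'}$ satisfy the assumptions of Lemma \ref{l:twopoint}, with a constant $C_0$ depending only on $d$. No regularity of $\mu$ is needed for this.

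\begin{lem}[Evolution of the distance]\label{l:identity}
The function $Q_\ell$ is absolutely continuous, and for almost all $t$
\begin{multline*}
Q_\ell'(t)=\iint\Big[\big(H(x)-H(x')\big)\int W_{x,x'}(L_x-L_{x'})h\,d\xi\\
-\frac12\int W_{x,x'}(\Gamma_xh+\Gamma_{x'}h)\,d\xi\Big]\mu(dx)\mu(dx').
\end{multline*}
\end{lem}

\begin{proof}
Put $J(x,\xi):=\A\big(k(\xi-\cdot)\big)(x)$. By \eqref{e:bounded}, the function $J$ is bounded and $\sup_x\int|J(x,\xi)|\,d\xi<\infty$. By \eqref{e:forward}, $\nu_t(\xi)$ and $\tilde\nu_t(\xi)$ are Lipschitz in $t$ for each $\xi$, with derivatives $\int J(x,\xi)\mu_t(dx)$ and $\int J(x,\xi)\tilde\mu_t(dx)$. Since $\nu_t(\xi)>0$, the chain rule yields
$$\partial_t(\tilde\nu^2/\nu)=2h\,\partial_t\tilde\nu-h^2\partial_t\nu.$$
As $|h|\leq1$, we may integrate this over $\xi$ and $t$.

The operator $L_x$ commutes with translations. Hence $\int f(\xi)J(x,\xi)\,d\xi=\int k_xL_xf\,d\xi$ for $f\in C_b^2(\R^d)$. It follows that
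\begin{align*}
Q_\ell'&=\iint k_x\big(2H(x)L_xh-L_x(h^2)\big)\,d\xi\,\mu(dx)\\
&=\iint k_x\big(2(H(x)-h)L_xh-\Gamma_xh\big)\,d\xi\,\mu(dx).
\end{align*}
By the definitions of $h$ and $W$,
$$k_x=\int W_{x,x'}\,\mu(dx'),\qquad k_x\,(H(x)-h)=\int\big(H(x)-H(x')\big)W_{x,x'}\,\mu(dx').$$
We insert these identities and symmetrise in $(x,x')$. Fubini's theorem applies because $L_xh$ and $\Gamma_xh$ are bounded for fixed $\ell$.
\end{proof}

The weight in this formula has a simple meaning. Let $Y$ have law $\mu$, and observe it with independent additive noise of density $k$. Given the observation, draw a conditionally independent copy $Y'$ of $Y$. Then $(Y,Y')$ has the law
$$P_\ell(dx,dx'):=\Big(\int W_{x,x'}\,d\xi\Big)\mu(dx)\mu(dx').$$

\begin{lem}\label{l:resample}
For fixed $t$, the following statements hold.
\begin{enumerate}
\item Both marginals of $P_\ell$ equal $\mu$.
\item For each $a\geq1$, $\int(|x-x'|/\ell)^a\,dP_\ell$ is bounded by a constant depending only on $a$ and $d$.
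\item $\int(H(x)-H(x'))^2\,dP_\ell=2(Q_0-Q_\ell)$.
\item $Q_\ell\to Q_0$ as $\ell\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the observation $O$. The pairs $(Y,O)$ and $(Y',O)$ have the same law, which gives (1). Since $|Y-Y'|\leq|O-Y|+|O-Y'|$, and both $O-Y$ and $O-Y'$ have density $k$, we obtain (2). We have $\E(H(Y)\,|\,O)=h(O)$ and therefore $\E(H(Y)H(Y'))=Q_\ell$. This is (3).

For any bounded Lipschitz function $\widetilde H$, statements (1) and (2) yield
$$\|H(Y)-H(Y')\|_{L^2}\leq2\|H-\widetilde H\|_{L^2(\mu)}+C\ell\operatorname{Lip}(\widetilde H).$$
Such functions are dense in $L^2(\mu)$, so (4) follows from (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sobolev}]
For almost all $t\leq T$ we have $g\in L^p(\mu_t)$. Fix such a $t$. For $\mu\otimes\mu$-almost all $(x,x')$ we can apply Lemma \ref{l:twopoint} with $K=g(x)+g(x')$, $f=h$ and $W=W_{x,x'}$. Write $\vartheta:=|H(x)-H(x')|\leq2$. The square bracket in Lemma \ref{l:identity} is then at most
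$$C\vartheta\varrho^2A+C\vartheta\varrho\sqrt{AB}-\tfrac12B\leq\big(C\vartheta+\tfrac12C^2\vartheta^2\big)\varrho^2A\leq(C+C^2)\,\vartheta\varrho^2A.$$
Since $A\,\mu(dx)\mu(dx')=P_\ell(dx,dx')$, we get
$$Q_\ell'(t)\leq C\int\vartheta\,\big(1+g(x)+g(x')\big)^2\Big(1+\frac{|x-x'|}\ell\Big)^2dP_\ell.$$
Let $a:=2p/(p-2)>2$, and apply H\"older's inequality with the exponents $a$, $p/2$ and $a$. By Lemma \ref{l:resample}(1--3) and $\vartheta\leq2$,
\begin{equation}\label{e:final}
Q_\ell'(t)\leq C\,\|1+g\|_{L^p(\mu_t)}^2\,\big(Q_0(t)-Q_\ell(t)\big)^{1/a},
\end{equation}
where $C$ depends only on $d$ and $p$.

By assumption, $\|1+g\|_{L^p(\mu_t)}^2$ is integrable over $[0,T]$. The last factor in \eqref{e:final} is bounded by one, and it tends to zero for each $t$ by Lemma \ref{l:resample}(4). In particular, $Q_0$ is measurable. Finally, $Q_\ell(0)=0$ because the initial laws agree. Integrating \eqref{e:final} and using dominated convergence, we conclude that
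$$Q_0(t)=\lim_{\ell\to0}Q_\ell(t)=0,\qquad t\leq T.$$
Hence $\mu_t^1=\mu_t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:sobolev} with constant $g$ shows that the initial law determines the univariate marginals. By Remark \ref{r:facts}, uniqueness holds.

Now let $E=\R^d$ and $G=0$. We have
$$|e(u\gamma)-e(u\gamma')|\leq|u|^2|\gamma-\gamma'|(|\gamma|+|\gamma'|),\qquad|e(u\gamma)|\leq|u|^2|\gamma|^2.$$
The decomposition \eqref{e:split}, the Cauchy--Schwarz inequality and \eqref{e:bounded} therefore give
$$|q(x,u)-q(x',u)|\leq C|x-x'|(1+|u|^2).$$
So $q$ is continuous, and its drift, its diffusion matrix and the second moment of its jump measure are bounded. For such symbols, solutions exist for every initial law \cite[Theorem 2.7]{kk}, and uniqueness implies the Feller property \cite[Proposition 2.10]{kk}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{t:sobolev} uses only \eqref{e:forward}. It therefore also gives uniqueness for probability-valued solutions of the forward equation. Time enters merely as a parameter, so the coefficients may depend measurably on it.
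\end{rem}

\appendix
\section{Three elementary estimates}
The following standard facts were used in Section \ref{s:examples}.

\begin{lem}\label{l:app}
\begin{enumerate}
\item Let $M$ be a locally square-integrable martingale with $M(0)=0$ and continuous $\langle M\rangle$. Then, for $c,v>0$,
$$P\Big(\sup_{t\leq T}|M(t)|>c,\ \langle M\rangle(T)\leq v\Big)\leq v/c^2.$$
\item Let $N$ be a counting process with continuous compensator $A$. Then
$$P\big(N(T)=0,\ A(T)\geq c\big)\leq e^{-c}.$$
\item Suppose that $x(t)=Y(t)-\int_0^ta(s)x(s)\,ds$, where $Y$ is c\`adl\`ag and $a\geq0$ is continuous. Then $|x(t)|\leq2\sup_{s\leq t}|Y(s)|$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), stop $M$ when $\langle M\rangle$ exceeds $v$ and apply Doob's inequality. For (2), note that $1_{\{N=0\}}e^A$ is a non-negative local martingale. Statement (3) follows from
$$x(t)=Y(t)-\int_0^ta(s)\exp\Big(-\int_s^ta(r)\,dr\Big)Y(s)\,ds.\qedhere$$
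\end{proof}

\end{document}
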